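\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\proof{{\sc Proof. }}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{C}{\rm P}}
\def\RP{\mathbb{R}{\rm P}}
\def\Box{\square}
\def\<{\langle}
\def\>{\rangle}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\Pc{{\mathcal P}}
\def\Ic{{\mathcal I}}
\def\Oc{{\mathcal O}}
\def\Dc{{\mathcal D}}

\title{Circles and Hilbert's Fourth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circle, Finsler metric, Hilbert's fourth problem,
rank one symmetric space, holomorphic disc}
\subjclass[2020]{53C60, 53C22, 32W20}

\begin{document}

\begin{abstract}
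A Finsler metric is called circular if all its geodesics are circles.
We find all circular metrics on the sphere of any dimension $n\ge 2$, and on the
other compact symmetric spaces of rank one.
Up to a constant factor and an exact 1-form, they are given by one explicit
formula that involves a single function on the space.
This function is determined by the metric up to a constant, and every sufficiently
small function occurs.
A description was previously known for real projective spaces, where this is
Hilbert's fourth problem, and for reversible metrics on the 2-sphere.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a compact symmetric space of rank one, i.e. a sphere, a projective space
over $\R$, $\C$ or $\H$, or the octonionic projective plane.
We place $M$ in a Euclidean space in the standard way: the sphere is round, and a
point of a projective space is represented by the orthogonal projector onto it.
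A {\em circle in $M$} is a Euclidean circle of positive radius contained in $M$.
The dimension $n$ of $M$ is always at least 2, and ``smooth'' means $C^\infty$.

A {\em Finsler metric} is a function $F$ on $TM$ that is positively homogeneous of
degree 1 and, outside the zero section, is smooth, positive, and such that the
fiberwise Hessian of $F^2$ is positive definite.
It is {\em reversible} if $F(-v)=F(v)$. We do not assume this.
We call $F$ {\em circular} if each of its geodesics lies in a circle.
The standard metric of $M$ is circular.
Our problem is to find all circular metrics.

The circles in $\RP^n$ are the projective lines.
In this case, the problem is the smooth global form of Hilbert's fourth problem.
Reversible solutions were described by Pogorelov \cite{Po} and Szab\'o \cite{Sz} by
means of Busemann's integral geometric construction.
\'Alvarez Paiva \cite{AP2} showed that all other solutions are obtained by adding
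exact 1-forms.

On the remaining spaces, infinitely many circles are tangent to a given vector.
Thus the family of geodesics is unknown, as well as the metric.
For $S^2$, the problem was stated and solved, in the reversible case, by \'Alvarez
Paiva and Berck \cite{AB}.
They first find all smooth families with one circle in each direction, and then apply
the Crofton formula to a measure on such a family.
For related results in the plane, see \cite{Ta,CM}.

This method needs the geodesics to be hypersurfaces.
In higher dimensions, the equations for a metric with prescribed geodesics are
overdetermined (see \cite{AP1} for a survey of inverse problems in Finsler geometry).
\'Alvarez Paiva and Dur\'an \cite{AD} used isometric submersions to obtain
examples of circular metrics on complex and quaternionic projective spaces.
To my knowledge, circular metrics have not been described on any simply connected $M$
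of dimension greater than 2.

We solve the problem for all $M$.
Take a smooth function $\phi$ on $M$.
For a nonzero vector $v\in T_xM$ and a circle $C\subset M$ of radius $r(C)$ tangent
to $v$ at $x$, put
$$
Q(v,C)=|v|\left(\frac 1{r(C)}+\frac 1\pi\ {\rm p.v.}\!\int_C
\frac{\phi(x)-\phi(y)}{|x-y|^2}\,ds(y)\right).
$$
Here the lengths and the arc length element $ds$ are Euclidean.
Now set
$$
F_\phi(v)=\min_C Q(v,C).
$$
Our main result is as follows:

\begin{thm}
\label{main}
A Finsler metric $F$ on $M$ is circular if and only if
$$
F=cF_\phi+df
$$
for a number $c>0$ and smooth functions $\phi$, $f$ on $M$.
The metric determines $c$, and it determines $\phi$ and $f$ up to additive constants.
\end{thm}

We say that $\phi$ is {\em admissible} if $F_\phi$ is a Finsler metric.
Admissibility imposes no equations on $\phi$:

\begin{thm}
\label{adm}
Admissible functions form an open subset of $C^\infty(M)$ containing 0.
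A function $\phi$ is admissible if and only if, for every nonzero $v\in T_xM$, the
minimum of $Q(v,\cdot)$ is attained at just one circle $C$, and the Hessian of $Q$ at
$(v,C)$, taken with $x$ fixed, is positive semidefinite of corank 1.
In this case, $C$ is the geodesic of $F_\phi$ tangent to $v$.
\end{thm}

Thus circular metrics depend on one function of $n$ variables, if we disregard exact
forms.
On every sphere, some of them have geodesics that no diffeomorphism can take to great
circles (Proposition \ref{example}).
Note also that $F_\phi(-v)=F_\phi(v)$. Hence every circular metric is the sum of a
reversible metric and an exact form.
This would follow from \cite{AP2} if it were known in advance that the reverse of a
geodesic is a geodesic.

The proof relies on several known techniques.
We replace circles with complex conics, as is done in \cite{Ti} for maps that take
lines to circles.
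The halves of these conics play the role of Lempert's stationary discs \cite{Le}; see
also \cite{Do}, and \cite{LM} for holomorphic discs attached to Zoll surfaces.
Our treatment of complexified Jacobi fields is adapted from Lempert and Sz\H oke
\cite{LS}.
Finsler metrics appear as normal derivatives of solutions of the complex
Monge--Amp\`ere equation in the work of Duchamp and Kalka \cite{DK}, and the solutions
for the standard metrics are in \cite{PW}.
Those solutions vanish on $M$. Ours do not, and $\phi$ comes from their values on $M$.

Section 1 collects the properties of real and complex circles in $M$.
In Section 2, we compute the variations of $Q$, and in Section 3 we deduce that
admissible functions give circular metrics.
Starting from a circular metric, we foliate the complexification of $M$ by discs in
Section 4, and recover $\phi$ in Section 5, which completes the proof of Theorem
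\ref{main}.
Theorem \ref{adm} is proved in Section 6.

\section{Real and complex circles}

All our spaces have a common matrix model.
Let $\K$ be $\R$, $\C$ or $\H$ with $k\ge 2$, or the octonions with $k=2$, or the
Euclidean space $\R\oplus\R^{n-1}$ with $k=1$.
In the last case, the conjugation changes the sign of the second summand.
Write $\dim\K=m+1$, so that $n=k(m+1)$.
Let $V$ be the space of Hermitian matrices of size $k+1$ over $\K$ with the trace
inner product, and $\hat M\subset V$ the cone of nonnegative matrices of rank one.
Then $M=\{Z\in\hat M|\ \tr Z=1\}$. It lies in the unit sphere of $V$.

The matrices supported in the upper left $2\times 2$ corner form a subspace, which we
call {\em the block}.
The determinant $z_{11}z_{22}-|z_{12}|^2$ is a Lorentzian form on the block, and
$\hat M$ meets the block in the future half of the null-cone.
For $k=1$, this is the definition of $\hat M$, and $M=S^n$.

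Let $G$ be the Lie group of linear transformations of $V$ that preserve $\hat M$.
It acts on $M$ by projective transformations.
We use the following standard facts (see \cite{Be,FK,Ch}).

\begin{itemize}
\item[(a)] Any two points of $M$ lie in a unique projective line, and any nonzero
tangent vector is tangent to a unique projective line.
Projective lines are round spheres of dimension $m+1$.
Isometries of $M$ extend to orthogonal elements of $G$. They act transitively on unit
tangent vectors, and take any projective line to the one in the block.
\item[(b)] Every element of the identity component of the Lorentz group of the block
extends to an element of $G$.
\item[(c)] The Zariski closure $X$ of $M$ in the projectivization of $V\otimes\C$ is
smooth and connected, and $M$ is its set of real points.
It is the quadric, $\CP^k$, $\CP^k\times\CP^k$, the Grassmannian of 2-planes in
$\C^{2k+2}$, or the complex Cayley plane.
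\item[(d)] The manifold $M$ is $m$-connected, and $H^1(M,\R)=0$.
\end{itemize}

The second Betti number of $X$ is 1, unless $M=\CP^k$ (including $S^2=\CP^1$).
In that case, $M$ is the graph of complex conjugation in $\CP^k\times\CP^k$.
Hence we also have:

\begin{itemize}
\item[(e)] A class in $H^2(X,\R)$ that vanishes on $M$ is a multiple of the hyperplane
class.
\end{itemize}

\begin{prop}
\label{inline}
Every circle in $M$ lies in a projective line.
\end{prop}

\proof
By (a), we can assume that two points $x_1$, $x_2$ of the circle lie in the block.
Any other point $x_3$ of the circle is an end of a chord $x_3x_4$ that crosses the
chord $x_1x_2$.
Thus a positive combination of $x_3$ and $x_4$ lies in the block.
Since both matrices are nonnegative, both lie in the block.
$\Box$

A circle tangent to $v$ is therefore given by its geodesic curvature vector $\kappa$,
which can be any vector orthogonal to $v$ and tangent to the projective line of $v$.
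Its radius satisfies $r^{-2}=r_0^{-2}+|\kappa|^2$, where $r_0$ is the radius of
projective lines.
Thus the pairs $(v,C)$ form a vector bundle $\Ic$ of rank $m$ over $TM-0$.

Denote by $\Pc$ the set of all curves in $\hat M$ of the form
$$
Z(t)=A_0+A_1\cos t+A_2\sin t,\qquad t\in\R/2\pi\Z,
$$
with linearly independent $A_0,A_1,A_2\in V$.
We always write $\gamma=Z/\tr Z$ for the projection of $Z$ to $M$.
The curve $\gamma$ traces a conic contained in a sphere, i.e. a circle.
Conversely, a circle parameterized by its angle is an element of $\Pc$.

\begin{prop}
\label{trans}
The group $G$ acts transitively on $\Pc$.
\end{prop}

\proof
By Proposition \ref{inline}, we can move any $Z\in\Pc$ into the block.
The identity $\det Z(t)=0$ then says that, up to a common positive factor,
$A_0,A_1,A_2$ is a Lorentz orthonormal triple with $A_0$ pointing to the future.
If $m\ge 1$, then the group in (b) is transitive on such triples.
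If $m=0$, then we also use the conjugation by the matrix ${\rm diag}(-1,1,\dots,1)$.
$\Box$

In particular, $\Pc$ is a manifold.
The proof also shows that two elements of $\Pc$ tracing the same oriented circle differ
by an element of $\R_{>0}\times SO_0(1,2)$.
In other words, if $Z$ is one of them, then the others are
\begin{equation}
\label{repar}
\tilde Z(t)={\rm const}\cdot Z(h(t))/h'(t),
\end{equation}
where $e^{it}\mapsto e^{ih(t)}$ is a conformal automorphism of the unit disc.
For every $t$, the map $\Pc\to\Ic$, $Z\mapsto(\gamma'(t),C)$, is onto and
$G$-equivariant. Hence it is a submersion.

Put $w=(\cos\frac t2,\sin\frac t2)$. Then $Z$ is a homogeneous quadratic function of
$w$. We will allow $w$ to be any nonzero vector in $\C^2$.

\begin{prop}
\label{frame}
For every $Z\in\Pc$, there are constant vectors $\nu_1,\dots,\nu_m\in V$ and real
linear functions $e_1(w),\dots,e_{n+1-m}(w)$ with values in $V$ that form a basis of
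the tangent space at $Z(w)$ to the cone over $X$, for every $w\in\C^2-0$.
Locally, they can be chosen to depend smoothly on $Z$.
Moreover,
\begin{equation}
\label{ZZ}
Z-iZ'=\tfrac 12e^{it/2}(e_1-ie_2)
\end{equation}
for real $t$, and the fields $(1-\cos t)\nu_i$ are tangent vectors to $\Pc$ at $Z$.
\end{prop}

\proof
By Proposition \ref{trans}, it is enough to treat one curve and to move the result
with a local section of $G\to\Pc$.
Extend $w$ by zeros to a column of height $k+1$, and take $Z=ww^T$.
Let $\nu_i$ be a basis of the purely imaginary matrices in the block.
Let $e_j=wy_j^*+y_jw^T$, where $y_j$ is a real basis of $\R^2\oplus\K^{k-1}$ that starts
with the standard basis of $\R^2$.
These $n+1$ vectors are tangent to the cone for real $w$, hence for all $w$.
The vectors $\nu_i$, the vectors $e_1,e_2$, and the remaining $e_j$ lie in three
independent subspaces of $V$.
The last two groups consist of symmetric products and of tensor products of $w$ with
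independent vectors.
Thus we have a basis for every $w\ne 0$.

Formula (\ref{ZZ}) is immediate.
Finally, if $\<\cdot,\cdot\>$ is the Lorentz product, then the infinitesimal Lorentz
transformation $Y\mapsto\<Y,Z(0)\>\nu_i-\<Y,\nu_i\>Z(0)$ takes $Z(t)$ to a fixed
nonzero multiple of $(1-\cos t)\nu_i$.
$\Box$

\begin{cor}
\label{expand}
Every $\xi\in T_Z\Pc$ can be written as $\xi=\sum a_i\nu_i+\sum b_je_j$, where $a_i$
are real quadratic forms in $w$, and $b_j$ are real linear forms in $w$.
\end{cor}

Indeed, $\xi$ is quadratic in $w$, so the coefficients are holomorphic on $\C^2-0$ and
homogeneous of degrees 2 and 1.

The points $[Z(w)]$ form a smooth conic in $X$, which we call a {\em complex circle}.
It meets $M$ exactly in the original circle.
The vectors $e_1$ and $e_2$ are the partial derivatives of $Z(w)$. The quotient of the
tangent bundle of the cone by their span is $\Oc^m\oplus\Oc(-1)^{n-1-m}$.
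Twisting it by $\Oc(2)$, we obtain

\begin{cor}
\label{degree}
The normal bundle of a complex circle in $X$ has degree $n-1+m$.
\end{cor}

\section{Stationary circles}

In this section, $\phi$ is any smooth function on $M$.

Let $\Lambda$ be the operator on $2\pi$-periodic functions that multiplies $e^{ijt}$
by $|j|$.
Equivalently, $\Lambda g$ is the outer normal derivative of the harmonic extension of
$g$ to the unit disc, and
\begin{equation}
\label{pv}
\Lambda g(0)=\frac 1\pi\ {\rm p.v.}\!\int_{-\pi}^{\pi}\frac{g(0)-g(t)}{4\sin^2(t/2)}\,dt.
\end{equation}
If a smooth complex function $H$ has no negative frequencies, then
$(\Im H)'=\Lambda\Re H$.
In particular, $\Re H=0$ implies that $H$ is constant.

Define a function $\Phi$ on $\hat M$ and functions $q_t$ on $\Pc$ by
$$
\Phi(Z)=\log\tr Z-\phi(Z/\tr Z),\qquad q_t(Z)=1-\Lambda(\Phi\circ Z)(t).
$$

\begin{lemma}
\label{q}
If $Z$ traces a circle $C$, then $q_t(Z)=Q(\gamma'(t),C)$.
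The function $Q$ is smooth on $\Ic$, and
\begin{equation}
\label{proper}
\left|\frac{Q(v,C)}{|v|}-\frac 1{r(C)}\right|\le{\rm const}\cdot\|\phi\|_{C^2}.
\end{equation}
\end{lemma}

\proof
If $Z=\gamma$ is the parameterization by the angle, then the first statement follows
from (\ref{pv}), since $|\gamma'|=r$ and $|\gamma(t)-\gamma(0)|=2r|\sin(t/2)|$.
For $h$ as in (\ref{repar}), we have
$$
\Lambda(g\circ h)=h'\cdot(\Lambda g)\circ h,\qquad \Lambda\log h'=h'-1.
$$
The first identity is the conformal invariance of harmonic functions. The second is
read off the Fourier series of the Poisson kernel $h'$ and of its logarithm.
Therefore, $q_t(\tilde Z)=h'(t)q_{h(t)}(Z)$, which proves the first statement in
general.
The function $Q$ is smooth because $q_0$ is.
Finally, in the angle parameter, $(\phi\circ\gamma)''=O(r\|\phi\|_{C^2})$.
By (\ref{pv}), the same bound holds for $\Lambda(\phi\circ\gamma)$.
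$\Box$

By (\ref{proper}), the minimum that defines $F_\phi$ is attained, and the curvatures of
the minimizing circles are bounded in terms of $\|\phi\|_{C^2}$.

We now attach a momentum to each $Z\in\Pc$.
We work in an open subset of $\Pc$ with a smooth choice of the bases from Proposition
\ref{frame}.
The functions $d\Phi(\nu_i)$ of $t$ have integer frequencies, and the frequencies of
$d\Phi(e_j)$ are in $\frac 12+\Z$.
Let $\mu_i(Z)$ be the mean value of $d\Phi(\nu_i)$.
We say that $Z$ is {\em stationary} if all $\mu_i(Z)$ vanish.

Let $\Pi$ be the projection onto strictly positive frequencies.
Define a complex valued covector $\sigma(t)$ on $T_{Z(t)}\hat M$ by
$$
\sigma(\nu_i)=2\Pi\,d\Phi(\nu_i),\qquad\sigma(e_j)=2\Pi\,d\Phi(e_j),
$$
and put $p=-\Im\sigma$.
In Corollary \ref{expand}, the frequencies of $a_i$ are $0,\pm 1$, and those of $b_j$
are $\pm\frac 12$.
Hence, for every $\xi\in T_Z\Pc$, the function $\sigma(\xi)$ has no negative
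frequencies, and
\begin{equation}
\label{re}
\Re\sigma(\xi)=d\Phi(\xi)-\sum\mu_ia_i.
\end{equation}
We write $\delta\gamma$ for the variation of $\gamma$ that corresponds to $\xi$.

\begin{prop}
\label{first}
The covector $p(t)$ vanishes on $Z(t)$, so that it can be regarded as a covector on $M$
at $\gamma(t)$.
We have $p(\gamma')=q_t$ and
\begin{equation}
\label{var}
dq_t(\xi)=\frac d{dt}\,p(\delta\gamma)-\sum\mu_i\,\Lambda a_i(t).
\end{equation}
\end{prop}

\proof
Choose $H$ without negative frequencies such that $\Re H=\Phi\circ Z$.
The fields $Z$ and $Z'$ are tangent to $\Pc$, and they have $a_i=0$ by (\ref{ZZ}).
Since $d\Phi(Z)=1$, formula (\ref{re}) gives $\sigma(Z)=1+ic_1$ and
$\sigma(Z')=H'+ic_2$ with real constants $c_1$, $c_2$.
By (\ref{ZZ}), the function $\sigma(Z)-i\sigma(Z')$ has zero mean.
Therefore, $c_1=0$ and $c_2=-1$.
Thus $p(Z)=0$ and $p(Z')=1-(\Im H)'=q_t$.
Formula (\ref{var}) follows from (\ref{re}), because
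$dq_t(\xi)=-\Lambda(d\Phi(\xi))(t)$.
$\Box$

\begin{cor}
\label{crit}
If the circle $C$ traced by $Z$ is a critical point of $Q(\gamma'(0),\cdot)$, then $Z$
is stationary, and $C$ is a critical point of $Q(\gamma'(t),\cdot)$ for all $t$.
\end{cor}

\proof
The circle is critical at time $t$ if and only if $dq_t(\xi)=0$ whenever
$\delta\gamma$ has a double zero at $t$.
For $\xi=(1-\cos t)\nu_i$, formula (\ref{var}) gives $dq_0(\xi)=\mu_i$.
Hence $\mu_i=0$, and the second statement follows from (\ref{var}).
$\Box$

Let $\Omega=dp\wedge dx$ be the symplectic form on $T^*M$, and let $\pi_t$ be the map
$Z\mapsto(\gamma(t),p(t))\in T^*M$.

\begin{prop}
\label{second}
Suppose that $Z$ is stationary. Then:
\begin{itemize}
\item[(i)] the image of $d\pi_t$ at $Z$ is $\Omega$-orthogonal to
$(\gamma'(t),p'(t))$;
\item[(ii)] the restriction of $\pi_t^*\Omega$ to the subspace
$\{d\mu_1=\dots=d\mu_m=0\}$ of $T_Z\Pc$ does not depend on $t$.
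\end{itemize}
\end{prop}

\proof
In local coordinates, the $\Omega$-product in (i) is
$$
\delta p(\gamma')-p'(\delta\gamma)=\delta(p(\gamma'))-(p(\delta\gamma))'.
$$
This is zero by Proposition \ref{first}.

For (ii), consider the complex 1-forms $\vartheta_t:\xi\mapsto\sigma(\xi)(t)$ on $\Pc$.
As functions of $t$, they have no negative frequencies, and the same is true for
$d\vartheta_t$.
By (\ref{re}), the form $\Re\vartheta_t$ is an exact form plus a combination of 1-forms
with coefficients $\mu_i$.
Hence $\Re d\vartheta_t$ vanishes on the subspace in (ii).
It follows that $d\vartheta_t$ is independent of $t$ on this subspace.
But $-\Im\vartheta_t=\pi_t^*(p\,dx)$.
$\Box$

\section{From functions to metrics}

In this section, $\phi$ is admissible and $F=F_\phi$.
The function $Q-F$ is smooth and nonnegative on $\Ic$.
Let $K$ be its zero set. It consists of the minimizing circles, and it projects onto
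$TM-0$.
A point $(v,C)\in K$ is called {\em regular} if $C$ is a nondegenerate minimum of
$Q(v,\cdot)$.

Choose local coordinates on $M$. By (\ref{var}), the differential of the function
$q_t-F(\gamma'(t))$ on $\Pc$ is
\begin{equation}
\label{dg}
(p'-F_x)\,\delta\gamma+(p-F_v)\,\delta\gamma'-\sum\mu_i\,\Lambda a_i,
\end{equation}
where everything is evaluated at $t$.
If $(\gamma'(t),C)\in K$, then this differential vanishes, and $\mu_i=0$ when $Z$ is
stationary.
Since $\delta\gamma(t)$ and $\delta\gamma'(t)$ are arbitrary, we obtain in this case
\begin{equation}
\label{EL}
p(t)=F_v(\gamma(t),\gamma'(t)),\qquad p'(t)=F_x(\gamma(t),\gamma'(t)).
\end{equation}

\begin{lemma}
\label{regular}
Suppose that the kernel of the Hessian of $Q-F$ at a point $(v,C)\in K$ projects onto
$T_v(TM)$. Then this point is regular.
\end{lemma}

\proof
Take $Z\in\Pc$ that traces $C$ with $\gamma'(0)=v$. It is stationary by Corollary
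\ref{crit}.
Let $W\subset T_Z\Pc$ be the preimage of the kernel. This is the kernel of the Hessian
of $q_0-F(\gamma'(0))$.
The 1-forms $\Lambda a_i(0)$ and the components of $\delta\gamma(0)$,
$\delta\gamma'(0)$ are linearly independent, as the fields $(1-\cos t)\nu_i$ show.
Therefore, the differentials of all coefficients in (\ref{dg}), for $t=0$, vanish on $W$.

In particular, $d\mu_i=0$ on $W$, and $d\pi_0$ agrees on $W$ with the differential of
$Z\mapsto(\gamma(0),F_v(\gamma(0),\gamma'(0)))$.
The map $(x,v)\mapsto(x,F_v)$ is a submersion onto a hypersurface in $T^*M$.
By our assumption, $\pi_0^*\Omega$ has rank $2n-2$ on $W$.
By Proposition \ref{second}, all forms $\pi_t^*\Omega$ coincide on $W$.

Let $\xi\in W$ satisfy $\delta\gamma(0)=\delta\gamma'(0)=0$.
Then $d\pi_0(\xi)=0$, so $\xi$ lies in the kernel of this common form.
Fix $t$ and put $E=d\pi_t(W)$.
The form $\Omega$ has rank $2n-2$ on $E$, and $d\pi_t(\xi)\in E\cap E^\perp$.
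If $d\pi_t(\xi)\ne 0$, then $\dim E=2n-1$, and $E^\perp$ is a line.
This line contains $(\gamma'(t),p'(t))$ by Proposition \ref{second}.
In any case, $\delta\gamma(t)$ is a multiple of $\gamma'(t)$.

Thus $\xi$ changes neither $v$ nor $C$ to the first order.
We have proved that the kernel of the Hessian of $Q-F$ contains no nonzero vector
tangent to the fiber of $\Ic$.
The Hessian is semidefinite, so it is definite on the fiber.
$\Box$

\begin{lemma}
\label{sard}
For almost all $v$, all points of $K$ over $v$ are regular.
\end{lemma}

\proof
Let $K_s$ be the part of $K$ where the Hessian of $Q-F$ has rank $s$.
Near a point of $K_s$, choose $s$ first partial derivatives of $Q-F$ with independent
differentials.
Their common zeros form a submanifold $Y$ that contains $K$ locally.
At every point of $Y\cap K_s$, the tangent space to $Y$ is the kernel of the Hessian.
Each $K_s$ is covered by countably many such submanifolds.
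Now apply Sard's theorem to the projections $Y\to TM$, and use Lemma \ref{regular}.
$\Box$

\begin{thm}
\label{direct}
If $\phi$ is admissible, then $F_\phi$ is circular.
The geodesic tangent to $v$ is a nondegenerate global minimum of $Q(v,\cdot)$.
\end{thm}

\proof
Take $v$ as in Lemma \ref{sard}.
By (\ref{proper}), there are finitely many minimizing circles over $v$.
By the implicit function theorem, they extend to smooth local sections $s_1,\dots,s_l$
of $\Ic$ that consist of fiberwise critical points, and there are no other such points
nearby.
Using (\ref{proper}) again, we see that $F=\min_iQ\circ s_i$ near $v$.
Hence any neighborhood of $v$ contains a nonempty open set on which $F=Q\circ s_i$ for
a single $i$.

Take a vector in this set, and let $Z$ trace the circle $C$ that $s_i$ assigns to it,
with this vector as $\gamma'(0)$.
By Corollary \ref{crit}, the circle $C$ is critical over every $\gamma'(t)$.
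For small $t$, it must then be the value of $s_i$, so that $(\gamma'(t),C)\in K$.
Thus (\ref{EL}) holds for all small $t$, and $\gamma$ satisfies the Euler--Lagrange
equation $\frac d{dt}F_v=F_x$.

For any $v\ne 0$, let $C(v)$ be the Euclidean osculating circle, at the initial point,
of the geodesic with initial velocity $v$.
It depends smoothly on $v$, since a curve in a sphere has nonzero curvature.
We have shown that, for a dense set of vectors $v$, the derivative of $C(v)$ along the
geodesic flow is zero, and $(v,C(v))\in K$.
By continuity, both statements hold for all $v$.
Thus the geodesics are minimizing circles.
The smooth section $v\mapsto C(v)$ lies in $K$, so all its points are regular by Lemma
\ref{regular}.
$\Box$

\section{Jacobi fields}

Now let $F$ be any circular metric on $M$.

Every geodesic runs over a whole circle. This circle is the osculating circle, so it
depends smoothly on the initial direction.
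Rotation by the angle along the geodesics is a free circle action on the bundle $SM$ of
oriented tangent directions.
The quotient $\Gamma$, the space of oriented geodesics, is a compact connected manifold
of dimension $2n-2$.
The differential of the Hilbert form $\alpha=F_v\,dx$ on $SM$ descends to a symplectic
form $\omega$ on $\Gamma$.
By the Stokes formula, all geodesics have the same length $L$.

A tangent vector to $\Gamma$ is a Jacobi field, which we can take orthogonal to the
geodesic with respect to the fundamental tensor.
All orthogonal Jacobi fields arise in this way, so they are $L$-periodic.
In a parallel orthonormal frame, $\omega$ is the Wronskian
$\omega(\xi,\eta)=\dot\xi^T\eta-\xi^T\dot\eta$, where the dot is the derivative with
respect to the length (see \cite{Sh}).

The next lemma is proved by the argument of Bott and Samelson (see \cite{Be}).
We use the following theorem of Morse theory (\cite{Mi}, and \cite{Sh} for Finsler
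metrics).
If $y$ is not conjugate to $x$ along any geodesic, then the space of paths from $x$ to
$y$ is homotopy equivalent to a complex with one cell for each geodesic segment from
$x$ to $y$. The dimension of the cell is the number of conjugate points on the segment.
Conjugate points are always counted with multiplicities.

\begin{lemma}
\label{conj}
Along any unit speed geodesic, at least $m$ instants in $(0,L)$ are conjugate to 0.
\end{lemma}

\proof
We can assume that $m\ge 1$.
If $n=2$, then $M=S^2$ and $m=1$. A Jacobi field is then a periodic function with simple
zeros, and it cannot have just one zero in a period.

Let $n\ge 3$. Choose a geodesic $g$ with the least number $s$ of conjugate instants in
$(0,L)$.
Put $x=g(0)$ and $y=g(-\varepsilon)$ for a small $\varepsilon>0$.
The geodesics through $x$ form a compact family of simple closed curves, so they can
reach $y$ only at times close to multiples of $L$.
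Short geodesic segments are determined by their ends.
Therefore, every segment from $x$ to $y$ runs either along $g$ or along the extension of
the shortest segment from $x$ to $y$.
Since Jacobi fields are periodic, $y$ is not conjugate to $x$ along any of them.

The shortest segment gives a cell of dimension 0, and $g|_{[0,L-\varepsilon]}$ gives a
cell of dimension $s$.
All other segments contain a full turn, and give cells of dimension at least
$s+n-1\ge s+2$.
Thus the path space has nonzero reduced homology in degree $s$.
By (d), it is $(m-1)$-connected. Hence $s\ge m$.
$\Box$

Fix a geodesic $C$, and let $N$ be the normal bundle in $X$ of its complex circle.
A variation of $C$ through geodesics gives a variation of the complex circle.
Hence every element of $T_C\Gamma$ extends to a holomorphic section of $N$.

\begin{prop}
\label{siegel}
For any non-real point $\zeta$ of the complex circle, the evaluation
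$T_C\Gamma\to N_\zeta$ is an isomorphism of real vector spaces.
It takes $\omega$ to a definite form of type $(1,1)$.
\end{prop}

\proof
Choose a real projective coordinate $s$ on the conic.
The Jacobi fields that vanish at $s=\infty$ form a Lagrangian subspace.
Extend its basis $\xi_1,\dots,\xi_{n-1}$ by $\eta_1,\dots,\eta_{n-1}$ to a symplectic
basis of $T_C\Gamma$.
By Corollary \ref{degree}, the nonzero section $\xi_1\wedge\dots\wedge\xi_{n-1}$ of
$\det N$ has $n-1+m$ zeros.
The order of a zero is at least the corank of the system $\xi_i$ at this point.
By Lemma \ref{conj}, the coranks at real points already add up to at least $n-1+m$.
Therefore, all zeros are real, and their orders are equal to the coranks.
By the Smith normal form, the inverse of the matrix of the $\xi_i$ has only simple poles.

Write $\eta_j=\sum_iR_{ij}(s)\xi_i$.
Then $R$ is a real rational matrix function, whose poles are simple and lie in
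$\R\cup\{\infty\}$.
Let $\Xi$ be the matrix of the $\xi_i$ in a parallel orthonormal frame.
The Wronskian relations for the columns of $\Xi$ and $\Xi R$ give
$\dot R=-(\Xi^T\Xi)^{-1}$ and $R^T=R$.
Replacing $s$ with $-s$ if necessary, we can assume that $dR/ds$ is positive definite
at all real points other than poles.
Hence
$$
R(s)=A+Bs+\sum_l\frac{B_l}{s_l-s},
$$
where $s_l\in\R$, all matrices are real and symmetric, and $B$, $B_l$ are positive
semidefinite with no common kernel.
It follows that
$$
\Im R=(\Im s)\Big(B+\sum_l|s_l-s|^{-2}B_l\Big)
$$
is definite for every non-real $s$.

The evaluation takes $\sum(a_i\xi_i+b_i\eta_i)$ to the vector with coordinates $z=a+Rb$
in the basis $\xi_i(\zeta)$.
Thus it is an isomorphism. Since $R$ is symmetric, we have
$$
\omega=\sum_j da_j\wedge db_j=\frac i2\sum_{j,l}\big((\Im R)^{-1}\big)_{jl}\,
dz_j\wedge d\bar z_l.\quad\Box
$$

An oriented circle bounds a half of its complex circle.
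If $\gamma$ is the parameterization by the angle, then this half consists of the points
$\gamma(t+i\tau)$ with $0\le\tau\le\infty$.
It is a closed disc with the coordinate $\zeta=e^{i(t+i\tau)}$. We call it the {\em disc
of the circle}.

Let $\tilde X$ be the oriented real blow-up of $X$ along $M$.
Near $M$, we use holomorphic coordinates $z=x+iy$ on $X$, in which $M$ is given by $y=0$.
Then $x$, $\theta=y/|y|$ and $\rho=|y|$ are coordinates on $\tilde X$, and the boundary
$\rho=0$ is identified with $SM$.

\begin{thm}
\label{foliation}
The interiors of the discs of geodesics are the fibers of a smooth fibration
$X-M\to\Gamma$.
The pull-back $\Theta$ of $-\omega$ is a closed semidefinite $(1,1)$-form on $X-M$, whose
kernel is tangent to the fibers.
\end{thm}

\proof
The discs form a smooth bundle $\Dc$ over $\Gamma$ with boundary $SM$.
There is a natural smooth map $\Dc\to X$, and the preimage of $M$ is this boundary.
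By Proposition \ref{siegel}, the map is a local diffeomorphism in the interior.
In local coordinates,
\begin{equation}
\label{taylor}
\gamma(i\tau)=\gamma(0)+i\tau\gamma'(0)+O(\tau^2).
\end{equation}
Hence the map lifts to a smooth map $\Dc\to\tilde X$, which is the identity on the
boundary and has $\d\rho/\d\tau>0$ there.
This is a local diffeomorphism of compact connected manifolds that preserves the
boundaries, so it is a covering.
It has one sheet, as we see on the boundary.
The statement about $\Theta$ follows from Proposition \ref{siegel}.
$\Box$

\section{From metrics to functions}

We keep the notation of the previous section.
Our aim is to find a potential for $\Theta$ and to restrict it to $M$.
We normalize $d^c$ by $d^cu=u_x\,dy-u_y\,dx$.

Let $P$ be the retraction of a collar in $\tilde X$ to $SM$ that takes the point
$\gamma(i\tau)$ of the disc of a geodesic to the direction of $\gamma'(0)$.
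Then $\Theta=-dP^*\alpha$ near $M$.

\begin{lemma}
\label{model}
In local coordinates near $M$, put $u(x+iy)=F(x,y)$ and $\beta=-P^*\alpha-d^cu$.
Then $\beta$ is continuous and vanishes at the points of $M$.
The coefficients of $d\beta=\Theta-dd^cu$ with respect to $dx$, $dy$ are locally bounded,
together with all their derivatives in $x$.
The form $\Theta$ is nonnegative.
\end{lemma}

\proof
Let $O_j$ stand for any function of the form $\rho^j$ times a smooth function of
$(x,\theta,\rho)$.
Differentiation in $x$ preserves $O_j$, and differentiation in $y$ takes it to $O_{j-1}$.
By (\ref{taylor}), we have $P(x,\theta,\rho)=(x+O_2,\theta+O_1)$.
Therefore, $P^*\alpha$ differs from $F_v(x,\theta)\,dx$ by a form with coefficients $O_1$.
On the other hand,
$$
d^cu=\rho F_x(x,\theta)\,dy-F_v(x,\theta)\,dx.
$$
Thus the coefficients of $\beta$ are $O_1$, and those of $d\beta$ are $O_0$.

For a real vector $a$, we obtain $\Theta(a,ia)=\rho^{-1}F_{vv}(x,\theta)(a,a)+O_0$.
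This is positive if $a$ is not parallel to $\theta$ and $\rho$ is small.
Since $\Theta$ is semidefinite of constant rank on the connected manifold $X-M$, it is
nonnegative everywhere.
$\Box$

Let $X_0$ be the affine part of $X$, regarded as a subset of the hyperplane
$\{\tr z=1\}$ in $V\otimes\C$. It contains $M$.
Denote by $\|\cdot\|$ the Hermitian norm on $V\otimes\C$.

\begin{prop}
\label{potential}
There are a number $c$, a continuous function $\Psi$ on $X$ and a smooth function $f$ on
$M$ with the following properties.
The restrictions of $\Psi$ to $M$ and to $X-M$ are smooth.
The function $U=\Psi+c\log\|z\|$ satisfies $dd^cU=\Theta$ on $X_0-M$.
For every circle $\gamma$ parameterized by the angle,
\begin{equation}
\label{normal}
\frac{\d}{\d\tau}\Big|_{\tau=0+}U(\gamma(t+i\tau))=F(\gamma'(t))-df(\gamma'(t)).
\end{equation}
\end{prop}

\proof
The submanifold $M$ has codimension $n\ge 2$. Hence $1/\rho$ is locally integrable, and
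the area of the hypersurface $\rho=\varepsilon$ tends to 0 with $\varepsilon$.
The function $u$ and the forms $d^cu$, $P^*\alpha$, $\beta$ are locally bounded, and their
derivatives are $O(1/\rho)$.
By the Stokes formula, their differentials as currents are their pointwise differentials.
Thus $\Theta$ is a closed real $(1,1)$-current on $X$, and it is exact in a neighborhood
of $M$.

By (e), the class of $\Theta$ is $c$ times the class of the Fubini--Study form
$\Theta_0$, which equals $dd^c\log\|z\|$ on $X_0$.
On a compact K\"ahler manifold, an exact real $(1,1)$-current is $dd^c$ of a real
distribution (the $\d\bar\d$-lemma, see \cite{De}).
Hence $\Theta=c\Theta_0+dd^c\Psi$.
By elliptic regularity, $\Psi$ is smooth outside $M$.

In local coordinates near $M$, put $\chi=U-u$. Then $dd^c\chi=d\beta$.
By Lemma \ref{model}, the Laplacians of $\chi$ and of all its derivatives in $x$ are
locally bounded.
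A distribution with locally bounded Laplacian is of class $C^1$.
Thus $\chi$ and all its derivatives in $x$ are $C^1$.
It follows that $U$ is continuous, that $U|_M=\chi|_M$ is smooth, and that
$\lambda=\chi_y(x,0)\,dx$ is a smooth 1-form.

The form $d^c\chi-\beta$ is continuous and closed, so it is locally the differential of a
$C^1$ function.
Its restriction to $M$ is $-\lambda$. Hence $\lambda$ is closed.
By (\ref{taylor}), the left hand side of (\ref{normal}) equals
$F(\gamma')+\lambda(\gamma')$.
In particular, $\lambda$ does not depend on the coordinates.
By (d), we have $\lambda=-df$ for a smooth function $f$.
$\Box$

\begin{thm}
\label{converse}
For any circular metric $F$, there are $c>0$ and smooth functions $\phi$, $f$ such that
$$
F(v)-df(v)\le c\,Q(v,C)
$$
for all $(v,C)\in\Ic$.
Equality holds if and only if $C$ is the geodesic with initial velocity $v$.
\end{thm}

\proof
Take $c$, $U$, $f$ from Proposition \ref{potential}.
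Let $\gamma$ be any oriented circle, parameterized by the angle.
On its disc, consider the function
$$
U_\gamma=U(\gamma(t+i\tau))-c\tau=\Psi+c\log\|\zeta\gamma\|.
$$
Here $\zeta\gamma$ is a polynomial in $\zeta$ without zeros.
Therefore, $U_\gamma$ is continuous on the closed disc and smooth inside, including the
center.
Its $dd^c$ is the restriction of $\Theta$. Thus $U_\gamma$ is subharmonic.
By Theorem \ref{foliation}, it is harmonic if and only if $\gamma$ is a geodesic.

The function $U_\gamma$ does not exceed the harmonic function with the same boundary
values.
Comparing their inner normal derivatives with the help of (\ref{normal}), we obtain
\begin{equation}
\label{ineq}
F(\gamma'(t))-df(\gamma'(t))-c\le-\Lambda(U\circ\gamma)(t).
\end{equation}
For a geodesic, this is an equality.
For any other circle, the inequality is strict at every $t$ by Hopf's boundary lemma.

Integrating the equality over a geodesic, we get $L=2\pi c$. Hence $c>0$.
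Put $\phi=-U|_M/c$.
Then (\ref{ineq}) reads $F(\gamma')-df(\gamma')\le c(1+\Lambda(\phi\circ\gamma))$.
By Lemma \ref{q}, this is the required inequality.
$\Box$

We can now prove Theorem \ref{main}.
If $F$ is circular, then $F=cF_\phi+df$ by Theorem \ref{converse}.
Conversely, suppose that a Finsler metric $F$ has this form.
Then $F_\phi(v)=(F(v)+F(-v))/2c$ is a Finsler metric, so it is circular by Theorem
\ref{direct}.
The metric $F$ has the same geodesics.

It remains to check the uniqueness.
The form $df$ is the odd part of $F$.
By Theorem \ref{direct}, on each geodesic parameterized by the angle we have
$$
F(\gamma')-df(\gamma')=c\,(1+\Lambda(\phi\circ\gamma)).
$$
The mean value of this function is $c$.
Since the kernel of $\Lambda$ consists of constants, the derivative of $\phi$ along every
geodesic is determined by $F$. Thus $d\phi$ is determined.

\section{Admissible functions}

Let us prove Theorem \ref{adm}.
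At a critical point of $Q(v,\cdot)$, the Hessian of $Q$ in the variables $v\in T_xM$ and
$C$ is well defined, because $T_xM$ is a vector space.
If the minimum of $Q(v,\cdot)$ is unique and nondegenerate for all $v$, then $F_\phi$ is
smooth by (\ref{proper}) and the implicit function theorem.
In this case, its fiberwise Hessian is the Schur complement
\begin{equation}
\label{schur}
Q_{vv}-Q_{vC}\,Q_{CC}^{-1}\,Q_{Cv}.
\end{equation}

Suppose that $\phi$ is admissible.
By Theorem \ref{direct}, the geodesic tangent to $v$ is a nondegenerate minimum.
Apply Theorem \ref{converse} to $F_\phi$. By the uniqueness in Theorem \ref{main}, it
returns the same $\phi$ up to a constant.
Hence there is no other minimizing circle.
The form (\ref{schur}) is positive semidefinite of corank 1, so the same is true for the
Hessian of $Q$.

Conversely, suppose that the conditions of Theorem \ref{adm} hold.
Since $Q$ is homogeneous of degree 1 in $v$, the kernel of its Hessian is the direction
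of scaling of $v$.
Therefore, $Q_{CC}$ is positive definite, $F_\phi$ is smooth, and (\ref{schur}) is
positive semidefinite of corank 1.
Thus $F_\phi$ is a seminorm on each tangent space.
If it vanished on a nonzero vector, then this vector would lie in the kernel of the
Hessian at all points, which is impossible in corank 1.
Hence $F_\phi$ is a Finsler metric.

Finally, let $\phi$ be admissible.
After a $C^\infty$-small change of $\phi$, the minimizing circles over unit vectors stay
in a fixed compact subset of $\Ic$, by (\ref{proper}).
On this subset, $Q$ changes little in $C^\infty$.
Thus the minimum remains unique and nondegenerate, and $F_\phi$ changes little in $C^2$
on the unit sphere bundle. It remains a Finsler metric.
The function 0 is admissible, since $F_0(v)=|v|/r_0$.
This proves Theorem \ref{adm}.

We conclude by showing that circular metrics on spheres are not just solutions of
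Hilbert's fourth problem written in other coordinates.

\begin{prop}
\label{example}
For every $n\ge 2$, there is a reversible circular metric on $S^n$ with the following
property: for some point $x$, the geodesics through $x$ have no other common point.
In particular, no diffeomorphism of $S^n$ takes its geodesics to great circles.
\end{prop}

\proof
The function $Q$ does not change when the Euclidean metric is rescaled, so we can work on
the unit sphere in $\R^{n+1}$.
Let $\psi$ be a smooth nonincreasing function on $[-1,1]$ that vanishes on $[-1,1/2]$ and
is not constant.
Put $\phi(x)=\psi(x_1)$.
After multiplying $\psi$ by a small positive number, we can assume that $\phi$ is
admissible.

Since $\phi\le 0$, the integral in $Q(v,C)$ is nonnegative if $v$ is based outside the
support of $\phi$.
Hence a great circle that misses the support is minimizing, and it is a geodesic by
Theorem \ref{adm}.
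Through a point $x$ of the equator $x_1=0$, there are infinitely many such great circles.
If all geodesics through $x$ have a second common point, then this point is $-x$, and
all these geodesics are great circles.

Suppose that this happens for every $x$ in the equator.
Every great circle meets the equator, so every great circle is a geodesic.
By Corollary \ref{crit}, all great circles are stationary.
Now take
$$
\gamma(t)=(\cos\varepsilon\cos t,\ \sin\varepsilon\cos t,\ \sin t,\ 0,\dots,0),\qquad
\nu=(-\sin\varepsilon,\ \cos\varepsilon,\ 0,\dots,0).
$$
The constant vector $\nu$ is tangent to the sphere along $\gamma$ and lies in the span of
the $\nu_i$. We have
$$
\int_0^{2\pi}d\Phi(\nu)\,dt=\sin\varepsilon\int_0^{2\pi}\psi'(\cos\varepsilon\cos t)\,dt.
$$
This is negative for small $\varepsilon>0$, so $\gamma$ is not stationary.
The supposition is therefore false.
$\Box$

\end{document}
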